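# Stabilizing s-cobordisms in amenable covers: a proof without handles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freedman, Guth and Murphy proved the following about a smooth 5-dimensional s-cobordism with amenable fundamental group: the number of $S^2\times S^2$-stabilizations needed to trivialize a finite cover is sublinear in the degree. We give a short proof. A stabilization that is a product can be destabilized in two ways, and in a cover we pass from one way to the other a few sheets at a time. A double count gives the order in which to take the sheets.

## 1. Introduction

Let $W$ be a compact connected smooth 5-dimensional s-cobordism from $N$ to $N'$, and put $G=\pi_1W$ and $I=[0,1]$. Let $W_a$ be the sum of $W$ with $a$ copies of $S^2\times S^2\times I$ along an arc joining its ends. Quinn [Q] proved that $W_a$ is a smooth product for some $a$. Let $\nu(W)$ be the least such $a$.

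For a finite-index subgroup $H\le G$, let $W^H$ be the corresponding cover. Lifting a product structure gives $\nu(W^H)\le \nu(W)\,[G:H]$. The main theorem of Freedman, Guth and Murphy improves this bound.

**Theorem** ([FGM, Theorem 1.1 and the remark after it]). *Suppose that $G$ is amenable, or more generally that its maximal residually finite quotient is amenable. Then for every sequence of finite-index subgroups $H_i\le G$ with $[G:H_i]\to\infty$,*
$$\frac{\nu(W^{H_i})}{[G:H_i]}\longrightarrow 0 .$$

**Previous work.** The only earlier proof I know is that of [FGM], which has two halves.

- The topological half puts $W$ in handle normal form and uses Casson's moves to find immersed Whitney disks. It then sweeps across the intersection graph of the ascending and descending spheres in the cover. Whitney disks are embedded by the Norman trick, and used copies of $S^2\times S^2$ are recovered by tubing.
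- The combinatorial half builds the sweepout from Følner profiles of quotients, an averaging argument, approximate bisections and a recursion of Balacheff and Sabourau.

Hyperfiniteness results closely related to the second half appear in [K, Theorem 5.3] and [ET, Proposition 7.2].

**What is new.** We replace each half by one short lemma.

- Lemma 1 is the main new point. Its proof uses no handles, Whitney disks or intersection numbers. It needs only the fact that disjoint connected summands can be removed independently.
- Lemma 2 builds the sweep directly by one double count, without bisections or recursion on scales. Its qualitative content is known.

Together they give a finite set $S\subset G$, containing $1$ and independent of $H$, such that for every nonempty finite $F\subset G$,
$$\nu(W^H)\;\le\;\nu(W)\left(|F|+\frac{|FS\setminus F|}{|F|}\,[G:H]\right).$$

The proof uses elementary differential topology, Følner's criterion and the finiteness of the single number $\nu(W)$. That finiteness is Quinn's theorem, which the statement of the Theorem already presupposes.

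The subgroups need not be normal or nested. (The averaging in [FGM, Lemma 2.4] uses a vertex-transitive group of automorphisms of the Schreier graph. Such a group exists for normal subgroups, but not in general.) The argument also applies to stably diffeomorphic 4-manifolds without any s-cobordism; see Section 6.

**Borrowed ideas.** The plan of sweeping across the cover and reusing summands is from [FGM]. So is the use of level sets of a Følner set pushed forward with multiplicity, a form of Namioka's trick. Greedy exhaustion is standard in the study of hyperfiniteness; see [ET, §2]. In high dimensions, Galatius and Randal-Williams prove cancellation using chains of disjointly embedded summands [GRW, §4]. The bookkeeping in Lemma 1 is known in graph theory as token addition and removal [BJM].

## 2. Definitions

Manifolds are smooth and need not be orientable. If the ends of a cobordism have boundary, the cobordism is as usual a product along its side, and all our constructions take place away from the side.

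**Tubes.** Let $Y_a$ be $\#^a(S^2\times S^2)$ with an open ball removed, so that $Y_0=D^4$ and $\partial Y_a=S^3$. An *$a$-tube* in a 5-dimensional cobordism $C$ is an embedding of $Y_a\times I$ that runs from the lower end to the upper end. It meets $\partial C$ exactly in $Y_a\times\partial I$, and its side $S^3\times I$ is transverse to $\partial C$.

To *stabilize $a$ times* is to replace a $0$-tube by $Y_a\times I$; the result is $C_a$. To *delete* an $a$-tube is to replace it by $D^4\times I$. In both cases we glue by the identity of $S^3\times I$. Thus **putting back a deleted $a$-tube is an $a$-fold stabilization.**

We recall why $C_a$ is well defined up to diffeomorphism when the ends of $C$ are connected and their fundamental groups surject onto $\pi_1C$. Any two arcs joining the ends are then homotopic, with endpoints sliding in the ends. They are therefore isotopic, since $\dim C=5$. By uniqueness of tubular neighbourhoods, any two $0$-tubes are isotopic up to a reflection of $D^4$. The reflection does not matter, because a reflection of $S^3$ extends over $Y_a$.

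In particular $(C_a)_b\cong C_{a+b}$, and a stabilized product is a product. By van Kampen's theorem, stabilization and deletion preserve the fundamental groups of $C$ and its ends, and the maps between them. So these remarks apply to every cobordism that we stabilize below.

**Width.** Let a group act on the right on a nonempty finite set $V$, and let $S$ be a finite subset of the group containing $1$. The *width* $w_S(V)$ is the least $k$ for which there is a chain
$$\varnothing=A_0\subset A_1\subset\dots\subset A_m=V\qquad\text{with}\qquad |A_jS|-|A_{j-1}|\le k\quad(1\le j\le m).\tag{1}$$

## 3. Exchanging tubes

**Lemma 1.** *There is a finite set $S\subset G$ containing $1$ such that, for every finite-index subgroup $H\le G$,*
$$\nu(W^H)\le\nu(W)\cdot w_S(H\backslash G).$$

*Proof.* Put $n=\nu(W)$ and $P=W_n$. Then $P$ contains two $n$-tubes, which may intersect in any way.

- The tube $T$ is the one inserted by the stabilization. Deleting it gives $W$.
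- The tube $T'$ is the vertical tube $Y_n\times I$ in a product structure $P\cong\big(N\,\#\,n(S^2\times S^2)\big)\times I$. Deleting it gives $N\times I$.

Tubes are simply connected, so we can choose lifts $\tilde T,\tilde T'$ to the universal cover $\tilde P$, on which $G=\pi_1P$ acts on the left. By compactness, the set
$$S=\{1\}\cup\{g\in G:\ \tilde T'\cap g\tilde T\neq\varnothing\}$$
is finite.

Fix $H$, and put $V=H\backslash G$ and $P^H=H\backslash\tilde P$. For $x=Hg\in V$, let $T_x$ and $T'_x$ be the images of $g\tilde T$ and $g\tilde T'$ in $P^H$. The $T_x$ are the lifts of $T$, so they are pairwise disjoint. The same holds for the $T'_x$. Moreover,
$$T'_x\cap T_y\ne\varnothing\quad\Longrightarrow\quad y\in xS.\tag{2}$$
Indeed, if $x=Hg$, then $g\tilde T'$ meets $g'\tilde T$ for some $g'$ with $y=Hg'$, and so $g^{-1}g'\in S$.

Let $k=w_S(V)$. Call a pair $(A,B)$ of subsets of $V$ *admissible* if $AS\subset B$ and $|B|-|A|\le k$. For such a pair, (2) shows that the tubes
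$$T'_x\quad(x\in A)\qquad\text{and}\qquad T_y\quad(y\notin B)$$
are pairwise disjoint. Delete them all from $P^H$, and then stabilize $n(k-|B|+|A|)$ times. Call the result $Z(A,B)$.

Suppose that $(A,B)$ and $(A',B')$ are admissible, with $A'\subset A$ and $B'\supset B$. Put $r=|A\setminus A'|+|B'\setminus B|$. In forming $Z(A',B')$ instead of $Z(A,B)$, we put back $r$ of the deleted tubes and stabilize $nr$ fewer times. Putting back a tube is itself an $n$-fold stabilization, so $Z(A',B')\cong Z(A,B)$.

Now take a chain as in (1). For each $j$, the three pairs below are admissible, and the last paragraph gives
$$Z(A_{j-1},A_{j-1}S)\;\cong\;Z(A_{j-1},A_jS)\;\cong\;Z(A_j,A_jS).$$
Hence $Z(\varnothing,\varnothing)\cong Z(V,V)$.

In $Z(\varnothing,\varnothing)$ we delete exactly the lifts of $T$, so it is $(W^H)_{nk}$. In $Z(V,V)$ we delete exactly the lifts of $T'$, so it is a stabilization of a cover of $N\times I$, and hence a product. Therefore $\nu(W^H)\le nk$. ∎

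## 4. Ordering the sheets

**Lemma 2.** *Let a group $\Gamma$ act on the right on a nonempty finite set $V$. Let $S,F\subset\Gamma$ be finite, with $1\in S$ and $F\neq\varnothing$, and put $\lambda=|FS|/|F|$. Then*
$$w_S(V)\le(\lambda-1)|V|+|F|.$$

*Proof.* For a finite set $E\subset\Gamma$, a point $x\in V$ and an integer $t\ge1$, put
$$E(x,t)=\{y\in V:\ xg=y\text{ for at least }t\text{ elements }g\in E\}.$$
Clearly $|F(x,t)|\le|F|$ and $F(x,t)S\subset(FS)(x,t)$. For each $y\in V$, the number of pairs $(x,t)$ with $y\in E(x,t)$ is
$$\sum_{x\in V}\big|\{g\in E:xg=y\}\big|=|E|.$$
So for any proper subset $A\subsetneq V$,
$$\sum_{x,t}|F(x,t)S\setminus A|\;\le\;|FS|\,|V\setminus A|\;=\;\lambda\sum_{x,t}|F(x,t)\setminus A|.$$
The right side is positive. Hence one of the sets $D=F(x,t)$ satisfies $D\not\subset A$ and $|DS\setminus A|\le\lambda|D\setminus A|$. If $|AS|\le\lambda|A|$, then, since $A\subset AS$,
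$$|(A\cup D)S|\;\le\;|AS|+|DS\setminus A|\;\le\;\lambda\,|A\cup D|.$$

Start with $A_0=\varnothing$ and repeatedly replace $A$ by $A\cup D$. This gives a chain ending at $V$, with $|A_jS|\le\lambda|A_j|$ and $|A_j|-|A_{j-1}|\le|F|$ for all $j$. Thus $|A_jS|-|A_{j-1}|\le(\lambda-1)|V|+|F|$. ∎

## 5. Proof of the Theorem

Let $\Gamma$ be the quotient of $G$ by the intersection of all its finite-index subgroups. Under either hypothesis $\Gamma$ is amenable. The action of $G$ on any finite set factors through $\Gamma$.

Take $S$ from Lemma 1, let $\bar S$ be its image in $\Gamma$, and let $\varepsilon>0$. By Følner's criterion, there is a nonempty finite $F\subset\Gamma$ with $|F\bar S|\le(1+\varepsilon)|F|$. Lemmas 1 and 2 give
$$\frac{\nu(W^{H_i})}{[G:H_i]}\le\nu(W)\left(\varepsilon+\frac{|F|}{[G:H_i]}\right).$$
Let $i\to\infty$, and then let $\varepsilon\to0$. ∎

## 6. Complements

Nothing in this section is needed for the Theorem. We record one extension, and then show that the method also gives the finer estimates of [FGM].

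### Stably diffeomorphic 4-manifolds

**Proposition.** *Let $N,N'$ be closed connected smooth 4-manifolds with a diffeomorphism $N\,\#\,n(S^2\times S^2)\cong N'\,\#\,n(S^2\times S^2)$. Use it to identify their fundamental groups with one group $G$. If the maximal residually finite quotient of $G$ is amenable, then corresponding $d$-fold covers of $N$ and $N'$ become diffeomorphic after $o(d)$ stabilizations.*

*Proof.* The common stabilization $P$ contains two copies $T,T'$ of $Y_n$, whose replacement by a ball gives $N$ and $N'$ respectively. Run the proof of Lemma 1 without the factor $I$. It shows that the covers associated with $H$ become diffeomorphic after $n\,w_S(H\backslash G)$ stabilizations. Conclude as in Section 5. ∎

Question 1.6 of [FGM] asks whether this conclusion holds for manifolds related by a homeomorphism with nonzero Kirby–Siebenmann invariant. Gompf [G] proved that homeomorphic closed orientable smooth 4-manifolds are always stably diffeomorphic. So the answer is yes for orientable manifolds, with the covers matched by a stable diffeomorphism.

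### Sweepout width

Let $\Sigma$ be a finite symmetric generating set of $G$ containing $1$, and let $V=H\backslash G$ with $H\neq G$. Put $\partial A=\{x\in A:x\Sigma\not\subset A\}$. The sweepout width $\operatorname{sw}(V)\ge1$ of [FGM] is the minimum of $\max_j|\partial A_j|$ over maximal chains of subsets of $V$.

Choose $r$ with $S\subset\Sigma^r$. Then $AS\setminus A\subset(\partial A)\Sigma^r$ and $\partial A\subset(A\Sigma\setminus A)\Sigma$. Since refining a chain preserves (1), we get
$$w_S(V)\le1+|\Sigma|^r\operatorname{sw}(V),\qquad \operatorname{sw}(V)\le|\Sigma|\,w_\Sigma(V).$$
So Lemma 1 gives $\nu(W^H)=O(\operatorname{sw}(V))$ for any $G$, which is [FGM, Theorem 1.4]. In particular, $\nu(W^H)$ is bounded when $G=\mathbb Z$. Lemma 2 gives $\operatorname{sw}(V)=o(|V|)$ for amenable $G$, which is [FGM, Theorem 1.3].

### Rates

Let $\Phi(v)$ be the minimum of $|FS\setminus F|/|F|$ over sets $F\subset G$ with $1\le|F|\le v$. Iterating Lemma 2 gives the counterpart of the estimate in [FGM, Theorem 2.6]:
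$$w_S(V)\le1+4\sum_{i\ge0,\ 2^i<|V|}2^i\,\Phi(2^i).\tag{3}$$

To prove this, define $w(U)$ for $U\subset V$ as in (1), using chains ending at $U$ and with $A_jS\cap U$ in place of $A_jS$. Let $\omega(v)$ be the maximum of $w(U)$ over $1\le|U|\le v$, so that $\omega(1)=1$.

The proof of Lemma 2, with all subsets of $V$ intersected with $U$, gives a chain ending at $U$ with $|A_jS\cap U|\le\lambda|A_j|$ and $|A_j\setminus A_{j-1}|\le|F|$. Refine its $j$th step using an optimal chain $(D_l)$ for $D=A_j\setminus A_{j-1}$. A point of $(A_{j-1}\cup D_l)S\cap U$ outside $A_{j-1}\cup D_{l-1}$ lies in one of the sets
$$(A_{j-1}S\cap U)\setminus A_{j-1},\qquad(A_jS\cap U)\setminus A_j,\qquad(D_lS\cap D)\setminus D_{l-1}.$$
Hence $w(U)\le2(\lambda-1)|U|+\omega(|F|)$. Choosing $F$ to attain $\Phi(2^i)$ gives $\omega(2^{i+1})\le2^{i+2}\Phi(2^i)+\omega(2^i)$, and (3) follows by summing.

## References

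[BJM] M. de Berg, B. M. P. Jansen and D. Mukherjee, *Independent set reconfiguration thresholds of hereditary graph classes*, arXiv:1610.03766.

[ET] G. Elek and Á. Timár, *Strong almost finiteness*, arXiv:2308.14554.

[FGM] M. Freedman, L. Guth and E. Murphy, *Amenable groups and smooth topology of 4-manifolds*, arXiv:1503.05497. All references are to the arXiv version.

[G] R. Gompf, *Stable diffeomorphism of compact 4-manifolds*, Topology Appl. 18 (1984), 115–120.

[GRW] S. Galatius and O. Randal-Williams, *Homological stability for moduli spaces of high dimensional manifolds*, arXiv:1203.6830.

[K] T. Kaiser, *Combinatorial cost: a coarse setting*, arXiv:1711.00413.

[Q] F. Quinn, *The stable topology of 4-manifolds*, Topology Appl. 15 (1983), 71–77.
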